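# Optimal classical simulation of sparse Hamiltonians with bounded Frobenius norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rudi et al. showed that the dynamics of a row-sparse Hamiltonian can be approximated classically in time polynomial in its Frobenius norm, provided that its rows can be sampled by squared norm. We remove the sampling assumption and determine the complexity of the problem. For a Hamiltonian with $s$ non-zero entries per row and an initial state with $q$ non-zero entries, we compute the whole evolved state to error $\epsilon$ in time $\tilde O\big((q+st^2\|H\|_F^2)\,e^{2\sqrt{\ln s\,\ln(1/\epsilon)}}\big)$. This is quadratic in the evolution time and the Frobenius norm, and subpolynomial in $1/\epsilon$. A sharper form of the bound is optimal in all parameters simultaneously, up to logarithmic factors, even among algorithms that can sample rows. For a single amplitude, the constant $2$ in the exponent improves to $\sqrt2$, which is again optimal.

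## 1 Introduction

Simulating a sparse Hamiltonian $H$ on $n$ qubits is BQP-hard, so an efficient classical algorithm needs a further promise. Rudi, Wossnig, Ciliberto, Rocchetto, Pontil and Severini [RWC+20] showed that a small Frobenius norm is enough when $H$ is also *row-searchable*. This means that certain partial sums of its squared row norms can be computed, so that rows can be sampled by squared norm. Their Nyström algorithm approximates $e^{iHt}\psi$ to Euclidean error $\epsilon$ with probability $1-\delta$, and returns any requested amplitude, in time

$$O\Big(sq+\frac{t^9\|H\|_F^4\|H\|^7}{\epsilon^4}\Big(n+\log\frac1\delta\Big)^2\Big).\tag{1}$$

As they point out, row-searchability is a strong requirement on a matrix of exponential size. Later quantum-inspired algorithms have lowered some of the exponents in (1). They still need sampling access to $H$, and their cost is at least quartic in $\|H\|_F$ and quadratic in $1/\epsilon$. We show that none of these three features is needed for row-sparse Hamiltonians.

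### 1.1 Results

Let $N=2^n$. We make the following assumptions.

1. $H$ is *row-computable*: each row has at most $s$ non-zero off-diagonal entries, and one query lists the non-zero entries of a given row. We take $s\ge3$ and write $b=s-1$.
2. $\psi$ is a unit vector, given as a list of at most $q$ non-zero entries.
3. A number $\tau\ge\max(4,t\|H\|_F)$ is known.

All our results are expressed through the function

$$W(\epsilon)=\min_{k=1,2,\dots}\big(qb^{k-1}+g_k(\epsilon)\big),\qquad g_k(\epsilon)=\tau^2\,b^{(k+1)/2}\,\epsilon^{-2/k}.\tag{2}$$

The choice $k=1$ gives $W\le q+s\tau^2/\epsilon^2$, and $k=2$ gives $W\le sq+s^{3/2}\tau^2/\epsilon$. In general,

$$\sqrt b\,\tau^2\,\Phi\le W(\epsilon)\le(q+b\tau^2)\,\Phi,\qquad \Phi=e^{2\sqrt{\ln b\,\ln(1/\epsilon)}}.\tag{3}$$

**Theorem 1 (Informal statement of the main result).** *An explicit sparse vector within distance $\epsilon$ of $e^{iHt}\psi$ can be computed in time $\tilde O(W(\epsilon))$. Every classical algorithm for this task needs time $\tilde\Omega(W(\epsilon))$ in the worst case, even if $H$ is row-searchable.*

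A single amplitude is cheaper than the whole state.

**Theorem 2 (Informal).** *Let $\phi$ be another $q$-sparse unit vector. Then $\langle\phi,e^{iHt}\psi\rangle$ can be estimated to error $\epsilon$ in time $\tilde O(W(\sqrt\epsilon))$. If $t\|H\|$ is polylogarithmic, $\epsilon\le1/(\tau\,\mathrm{polylog}\,\tau)$ and $s\le\tau/\epsilon$, the complexity is $\tilde\Theta(W(\sqrt{\epsilon\tau}))$.*

The table compares running times for $\|H\|\le1$ and $q=1$, with $F=\|H\|_F$ and logarithms omitted.

| Algorithm | Access to $H$ | Time |
|---|---|---|
| [RWC+20] | row-computable and row-searchable | $t^9F^4\epsilon^{-4}$ |
| [CGL+22] | sampling and query | $t^{16}F^6\epsilon^{-6}$ |
| [BT24] | sampling and query, after preprocessing | $t^{11}F^4\epsilon^{-2}$ |
| Theorem 1 (state) | row-computable | $st^2F^2\min_k s^{(k-1)/2}\epsilon^{-2/k}$ |
| Theorem 2 (amplitude) | row-computable | $st^2F^2\min_k s^{(k-1)/2}\epsilon^{-1/k}$ |

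The operation count behind (1) also contains a factor $s$, through a term $sM^2$, where $M$ is the number of sampled rows.

Our algorithm chooses rows according to the squared amplitudes of the *current approximate state*. That state is held in memory, so no sampling oracle is required. The sampling errors form a martingale, and unitary evolution does not amplify them. Hence $\tau^2/\epsilon^2$ rows suffice for the whole evolution.

We then run $k$ such simulations in a cascade, where each level samples only its difference from the level below. The errors of the levels multiply, while their costs add.

### 1.2 Applications and outlook

Subtracting a multiple of the identity from $H$ changes only a global phase. Theorem 1 therefore removes row-searchability from Corollary 2 of [RWC+20]. It also gives superpolynomial accuracy in polynomial time.

**Corollary 3 (Informal).** *Let $s$ be constant, and let $q$ and $t\|H-\mu I\|_F$ be polynomial in $n$ for a known $\mu\in\mathbb R$. Then $e^{iHt}\psi$ can be computed in polynomial time to error $n^{-O(\log n)}$. In the worst case, error $n^{-\omega(\log n)}$ requires superpolynomially many queries.*

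Section 7 gives the corresponding improvement for density matrices.

Some questions remain open. We do not determine the exact complexity of one amplitude outside the range stated in Theorem 2. Our hard instances are indefinite, so positive semidefinite matrices of bounded trace may admit faster algorithms.

### 1.3 Related work

#### 1.3.1 Classical approximation of matrix exponentials

Following Tang [Tan19], Chia et al. [CGL+22] and Bakshi and Tang [BT24] simulated Hamiltonians given by sampling and query access. Their algorithms allow dense matrices and return implicit descriptions of the state, so they can be preferable when $s$ is very large. For dense matrices, Chakrabarti et al. [CHKO26] proved that sampling from the evolved state requires a nearly quartic dependence on the Frobenius norm.

For row-sparse linear systems with sampling access, Shao and Montanaro [SM22] obtained a cost linear in $s$ and quadratic in the Frobenius condition number. A bound on that condition number also bounds the rank, which is unrestricted here.

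Without a Frobenius bound, one can expand a polynomial approximation of degree $D$ in time $s^{O(D)}$ [GL22, MS24]. This is exponential in $t\|H\|$. For fixed $s$ and $t\|H\|$ it is $\exp(O(\log(1/\epsilon)/\log\log(1/\epsilon)))$, compared with $\exp(O(\sqrt{\log(1/\epsilon)}))$ in (3).

#### 1.3.2 Randomized numerical linear algebra and Monte Carlo methods

Length-squared sampling goes back to [FKV04], and sparsifying a vector according to its own entries is used in [Tan19, GST22]. Repeated random sparsification of an iterate underlies [BTA09, LW17, WW23]. The last of these proves convergence faster than Monte Carlo for linear systems with compressible solutions.

Using one approximation as a control variate for the next is the idea behind sequential Monte Carlo [Hal62] and multilevel Picard iteration [EHJK21]. Section 5 uses adjoint error correction [PG00].

The lower bounds use perfect state transfer [CDEL04] and the reduction of trees to a chain [CCD+03]. As in [CHKO26], we fix the moduli of all entries so that sampling reveals nothing.

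Our contributions are the cascade and its analysis in terms of $\|H\|_F$, the amplitude estimator, and the matching lower bounds.

### 1.4 Organization

Section 2 fixes notation and Section 3 describes the sampling step. Sections 4 and 5 give the algorithms for the state and for one amplitude. Section 6 proves the lower bounds, and Section 7 treats density matrices.

## 2 Preliminaries

We write $|a\rangle$ for the standard basis vectors, $\|\cdot\|$ for the Euclidean and spectral norms, and $\langle x,y\rangle=x^*y$. In all proofs we replace $H$ by $tH$, so that time $u$ runs over $[0,1]$ and $\|H\|_F\le\tau$.

Operations on real numbers and indices, and draws of uniform random numbers, have unit cost. A row query costs $O(s)$. The symbols $\tilde O$ and $\tilde\Omega$ hide factors polylogarithmic in $q,s,\tau,1/\epsilon$ and $1/\delta$.

In the graph of $H$, a ball of radius $r$ has at most $1+s\sum_{j<r}b^j\le3b^r$ vertices. So for $r\ge1$, the vectors $H|a\rangle,\dots,H^r|a\rangle$ have $O(b^r)$ non-zero entries in total. They can be computed with $O(b^r)$ arithmetic and dictionary operations.

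**Lemma 1.** *Let $\eta\in(0,1]$, and let $k$ be the least minimizer in the definition of $W(\eta)$. Then:*

*(a) $b^{(k-1)/2}\le\eta^{-2/k}$ and $g_k(\eta)\le g_1(\eta)$. In particular, $k\le1+2\sqrt{\log_b(1/\eta)}$.*

*(b) $W(\eta/c)\le c^2\,W(\eta)$ for every $c\ge1$.*

*(c) The bounds (3) hold.*

*Proof.* The term $qb^{k-1}$ increases with $k$, so $g_k<g_j$ for every $j<k$. The case $j=k-1$ reads $b^{1/2}<\eta^{-2/(k(k-1))}$, which gives (a). Part (b) follows from (2).

For (c), write $g_j=\sqrt b\,\tau^2\exp\big(\frac j2\ln b+\frac2j\ln\frac1\eta\big)$. The AM–GM inequality gives the lower bound. The choice $j=1+\lfloor2\sqrt{\log_b(1/\eta)}\rfloor$ gives the upper bound. ∎

## 3 From row-sampling to sampling the state

Let $X$ be a matrix with $N$ rows $X_a$; a vector is the case of one column. Draw an index $a$ with probability $p_a=\|X_a\|^2/\|X\|_F^2$ and set

$$\mathcal S(X)=p_a^{-1}|a\rangle\langle a|X,\qquad \mathcal S(0)=0.$$

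Since $H$ is Hermitian, computing $H\mathcal S(X)$ takes one row query.

**Lemma 2.** *We have $\mathbb E\,\mathcal S(X)=X$. For all fixed matrices $A$ and $G$ of compatible sizes,*

$$\mathbb E\|A\,\mathcal S(X)\|_F^2\le\|A\|_F^2\|X\|_F^2,\qquad \mathbb E\,|\mathrm{Tr}(G^*\mathcal S(X))|^2\le\|G\|_F^2\|X\|_F^2.$$

*Proof.* The first claim is immediate. The two second moments are $\sum_a\|A_{:,a}\|^2\|X_a\|^2/p_a$ and $\sum_a|\langle G_a,X_a\rangle|^2/p_a$, summed over $a$ with $p_a>0$. Substitute the value of $p_a$, using Cauchy–Schwarz in the second sum. ∎

We will sample from sparse vectors $x(u)$ whose coordinates are polynomials of degree less than $k$ in the real variable $u$. We store these polynomials at the leaves of a balanced search tree. Each node stores the polynomial $\sum_a|x_a(u)|^2$, summed over the leaves below it.

To draw $\mathcal S(x(v))$, we descend from the root, evaluating the stored polynomials at $u=v$. With $U$ leaves, a draw, an insertion or a change of one leaf costs $\mathrm{poly}(k)\log(2U)$.

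## 4 Algorithm for the evolved state

Fix $\eta\in(0,1]$ and let $k$ be as in Lemma 1. For $1\le j\le k$ define

$$m_j=g_k(\eta)\,b^{\,j-1-k},\qquad \sigma_j=\prod_{l=1}^j\frac{\tau^2}{m_l},\qquad\sigma_0=1.$$

By Lemma 1(a), $m_j\ge m_1=\tau^2\eta^{-2/k}b^{-(k-1)/2}\ge\tau^2$. Multiplying out gives $\sigma_k=\eta^2$.

Let $\mathcal R_1,\dots,\mathcal R_k\subset[0,1]$ be independent Poisson processes with rates $m_1,\dots,m_k$. We call their points *rings*. Set $y_0=0$ and $x_j=y_j-y_{j-1}$, where

$$y_j(u)=\psi+iH\int_0^uy_{j-1}(v)\,dv+\frac{i}{m_j}\sum_{v\in\mathcal R_j,\ v\le u}H\zeta_v,\qquad \zeta_v=\mathcal S(x_j(v-)).\tag{4}$$

Each $\zeta_v$ is drawn with fresh randomness. Level $j$ does not depend on the levels above it. Unrolling (4) gives

$$y_l(u)=\sum_{r<l}\frac{(iuH)^r}{r!}\psi+\sum_{j\le l}\ \sum_{v\in\mathcal R_j,\ v\le u}\frac{(u-v)^{l-j}}{m_j\,(l-j)!}\,(iH)^{l-j+1}\zeta_v.\tag{5}$$

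Between rings, every coordinate is thus a polynomial of degree less than $k$. The process can be simulated exactly, without discretizing time.

> **Algorithm 1.**
> 1. Initialize $y_1,\dots,y_k$ with the first sum in (5). Build the tree of Section 3 for each $x_l$.
> 2. Process all rings in increasing order. At $v\in\mathcal R_j$, draw $\zeta_v$ from the tree of $x_j$. Add its term in (5) to each of $y_j,\dots,y_k$, and update the trees.
> 3. Return $y_k(1)$.

A ring of $\mathcal R_j$ causes $O(b^{k-j+1})$ updates. The expected number of updates is therefore

$$O\Big(qb^{k-1}+\sum_{j=1}^k m_jb^{k-j+1}\Big)=O(qb^{k-1}+kg_k)=O(kW(\eta)).\tag{6}$$

The next theorem is the formal version of the upper bound in Theorem 1.

**Theorem 4 (Simulating row-computable Hermitian matrices).** *Let $\epsilon,\delta\in(0,1]$. Under assumptions 1–3, one can compute in time $\tilde O(W(\epsilon))$ the non-zero entries of a vector $\hat\psi$ such that $\|\hat\psi-e^{iHt}\psi\|\le\epsilon$ with probability at least $1-\delta$.*

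The proof uses two lemmas. Lemma 3 expresses the error as a stochastic integral, and Lemma 4 shows that the errors of the levels multiply. Define the error and the sampling noise of level $j$ by

$$z_j(u)=y_j(u)-e^{iHu}\psi,\qquad \xi_j(u)=\frac1{m_j}\sum_{v\in\mathcal R_j,\ v\le u}\zeta_v-\int_0^ux_j(v)\,dv.$$

**Lemma 3.** *Let $j\ge1$. Conditionally on the lower levels, $\xi_j$ is a square-integrable martingale. For every bounded, measurable, deterministic matrix function $A$,*

$$\mathbb E\Big\|\int_0^1A(v)\,d\xi_j(v)\Big\|^2\le\frac1{m_j}\int_0^1\|A(v)\|_F^2\ \mathbb E\|x_j(v)\|^2\,dv.\tag{7}$$

*Moreover,*

$$z_j(u)=i\int_0^ue^{iH(u-v)}H\,d\xi_j(v).\tag{8}$$

*Proof.* We first check integrability. Write $x_j=G+Z$, where $Z$ is the sum of jumps in (4) and $G$ is determined by the lower levels. Condition on those levels and on $\mathcal R_j$. By Lemma 2, each ring multiplies

$$\mathbb E\Big(\sup_{v\le1}\|G(v)\|^2+\sup_{v\le u}\|Z(v)\|^2\Big)$$

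by at most a constant. A Poisson variable has all exponential moments, so induction on $j$ gives $\mathbb E\sup_u\|y_j(u)\|^2<\infty$.

Given the past, $\zeta_v$ has mean $x_j(v-)$. Hence $\xi_j$ is the compensated sum of a marked point process of rate $m_j$, and is a martingale [Bré81, Ch. VIII]. By the $L^2$ isometry for compensated sums, the left side of (7) equals $m_j^{-1}\int\mathbb E\|A(v)\mathcal S(x_j(v))\|^2dv$. Lemma 2 now gives (7).

Finally, (4) can be rewritten as $y_j(u)=\psi+iH\int_0^uy_j\,dv+iH\xi_j(u)$. Thus $dz_j=iHz_j\,du+iH\,d\xi_j$ with $z_j(0)=0$, and variation of constants gives (8). ∎

**Lemma 4.** *For all $u\in[0,1]$, we have $\mathbb E\|z_j(u)\|^2\le3\sigma_j$ for $0\le j\le k$, and $\mathbb E\|x_j(u)\|^2\le6\sigma_{j-1}$ for $1\le j\le k$.*

*Proof.* Let $E_j(u)=\mathbb E\|z_j(u)\|^2$, so that $E_0=1$. By (8), $z_j$ has mean zero given the lower levels. Since $x_j=z_j-z_{j-1}$, it follows that $\mathbb E\|x_j\|^2=E_j+E_{j-1}$.

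Put $\kappa=\tau^2/m_j\le1$. The Frobenius norm is unitarily invariant, so (7) and (8) give

$$E_j(u)\le\kappa\int_0^u\big(E_j(v)+E_{j-1}(v)\big)\,dv.$$

By Grönwall's inequality, $E_j(u)\le\kappa\int_0^ue^{u-v}E_{j-1}(v)\,dv$. Induction yields $E_j(u)\le\sigma_je^u\le3\sigma_j$. The second claim follows because $\sigma_j\le\sigma_{j-1}$. ∎

*Proof of Theorem 4.* Run Algorithm 1 with $\eta=\epsilon/20$, and abort if the number of updates exceeds ten times the bound (6). By Lemma 1, a run takes time $\tilde O(W(\epsilon))$.

By Markov's inequality, the run aborts with probability at most $0.1$. By Lemma 4, its error exceeds $\epsilon/3$ with probability at most $27\eta^2/\epsilon^2<0.1$.

Make $O(\log(2/\delta))$ independent runs. With probability $1-\delta$, more than half of them finish with error at most $\epsilon/3$. Return any output that lies within $2\epsilon/3$ of the outputs of more than half of the runs. In that event such an output exists, and its error is at most $\epsilon$. ∎

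## 5 Algorithm for a single amplitude

Let $\phi$ be a $q$-sparse unit vector, for instance a basis vector. Let $\lambda\in[1,\tau]$ be a known upper bound on $t\|H\|$; the value $\lambda=\tau$ is always allowed. After rescaling, our target is $f=\langle\phi,e^{iH}\psi\rangle$.

We run Algorithm 1 on $(H,\psi)$ and, independently, on $(-H,\phi)$, recording both trajectories. Let $\tilde y_j$ and $\tilde x_j$ be the trajectories of the second run with time reversed. Then $\tilde y_k(u)$ approximates $w(u)=e^{-iH(1-u)}\phi$. We use it to cancel the leading error of the first run:

$$\begin{aligned}f_1&=\langle\phi,y_k(1)\rangle-i\int_0^1\langle\tilde y_k,H\,d\xi_k\rangle\\&=\langle\phi,y_k(1)\rangle-\frac i{m_k}\sum_{v\in\mathcal R_k}\langle\tilde y_k(v),H\zeta_v\rangle+i\int_0^1\langle H\tilde y_{k-1},x_k\rangle\,du+i\Gamma,\end{aligned}\tag{9}$$

where $\Gamma=\int_0^1\langle\tilde x_k,Hx_k\rangle\,du$.

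By (5) and (6), the coordinates of $x_k$, $\tilde x_k$, $\tilde y_k$ and $H\tilde y_{k-1}$ consist of $O(kW(\eta))$ polynomial pieces in total, in expectation. So every term of (9) except $\Gamma$ can be computed exactly in expected time $\tilde O(W(\eta))$. Computing $\Gamma$ exactly could cost a further factor $s$, so we estimate it by sampling.

**Theorem 5 (Estimating one amplitude).** *Let $\epsilon,\delta\in(0,1]$ and $\eta_0^2=\min(1,\epsilon\tau/\lambda)$. Under assumptions 1–3, $\langle\phi,e^{iHt}\psi\rangle$ can be estimated to error $\epsilon$, with probability at least $1-\delta$, in time $\tilde O(W(\eta_0))$.*

In particular, the time is both $\tilde O(W(\sqrt\epsilon))$ and $\tilde O(q+s\tau^2+s\tau\lambda/\epsilon)$. Lemma 5 bounds the error of $f_1$, and Lemma 6 estimates $\Gamma$.

**Lemma 5.** $\mathbb E|f_1-f|^2\le18\lambda^2\eta^4/\tau^2$.

*Proof.* By (8), $\langle\phi,y_k(1)\rangle-f=i\int\langle w,H\,d\xi_k\rangle$. Hence $f_1-f=i\int\langle H(w-\tilde y_k),d\xi_k\rangle$. Condition on the second run and apply (7), followed by Lemma 4 for both runs. This gives

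$$\mathbb E|f_1-f|^2\le\frac{\lambda^2\cdot3\sigma_k\cdot6\sigma_{k-1}}{m_k}=\frac{18\lambda^2\sigma_k^2}{\tau^2}.\qquad∎$$

**Lemma 6.** *$\Gamma$ can be estimated with root mean square error $O(\lambda\eta^2\tau^{-1}\log(\tau/\eta))$ in expected time $\tilde O(W(\eta))$.*

*Proof.* Write $x=x_k$, $\tilde x=\tilde x_k$, $M=m_k$ and $\sigma=\sigma_{k-1}$. Then $\tau\sigma/M=\eta^2/\tau$, and $M=g_k/b\le\tau^2/\eta^2$ by Lemma 1(a).

*Regularity in time.* By (8),

$$z_j(u+h)-z_j(u)=(e^{iHh}-I)z_j(u)+i\int_u^{u+h}e^{iH(u+h-v)}H\,d\xi_j(v),$$

with no integral when $j=0$. We have $\|e^{iHh}-I\|^2\le2\lambda h$. By (7) and Lemma 4, the mean square of this increment is at most $24\lambda h\sigma_j$. Therefore

$$\mathbb E\|x(u)-x(v)\|^2\le96\lambda\sigma|u-v|.$$

*Decomposition by scale.* Let $x^{[p]}$ be obtained by averaging $x$ over dyadic intervals of length $2^{-p}$, and set $x^{[-1]}=0$. Jensen's inequality gives $\mathbb E\|x-x^{[p]}\|_{L^2}^2\le96\lambda\sigma2^{-p}$ for $p\ge0$.

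Let $X^{(p)}$ be the $N\times2^p$ matrix whose columns are the values of $2^{-p/2}(x^{[p]}-x^{[p-1]})$ on these intervals. Define $Y^{(p)}$ from $\tilde x$ in the same way. Averaging is an orthogonal projection in $L^2$, so

$$\mathbb E\|X^{(p)}\|_F^2,\ \ \mathbb E\|Y^{(p)}\|_F^2\ \le\ 192\lambda\sigma2^{-p},\tag{10}$$

where the case $p=0$ follows from Lemma 4. Averaging also commutes with $H$. With $p_*=\lfloor\log_2M\rfloor$, this gives

$$\Gamma=\sum_{p=0}^{p_*}\mathrm{Tr}\big(Y^{(p)*}HX^{(p)}\big)+\int_0^1\big\langle\tilde x-\tilde x^{[p_*]},H(x-x^{[p_*]})\big\rangle\,du.$$

The two runs are independent, so the last term has root mean square $O(\tau\lambda\sigma/M)=O(\lambda\eta^2/\tau)$. We discard it.

*One scale.* Write $X=X^{(p)}$, $Y=Y^{(p)}$ and $r=\lceil M2^{-p}\rceil$. Let $\hat X$ and $\hat Y$ be averages of $r$ independent copies of $\mathcal S(X)$ and $\mathcal S(Y)$, respectively. Our estimate of $\mathrm{Tr}(Y^*HX)$ is

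$$\mathrm{Tr}(Y^*H\hat X)+\mathrm{Tr}(\hat Y^*HX)-\mathrm{Tr}(\hat Y^*H\hat X).$$

Up to sign, its error is $\mathrm{Tr}\big((Y-\hat Y)^*H(X-\hat X)\big)$. Given $X$ and $Y$, the two inequalities of Lemma 2 bound the mean square error by

$$\frac{\|X\|_F^2}{r}\,\mathbb E\|H(Y-\hat Y)\|_F^2\le\frac{\tau^2\|X\|_F^2\|Y\|_F^2}{r^2}.$$

By (10) and independence, the root mean square error is again $O(\tau\lambda\sigma/M)$. Summing over the $O(\log M)$ scales proves the error bound.

*Cost.* We never write $X$ or $Y$ out in full. From the antiderivative of a coordinate of $x$, any entry of $X$ is obtained by binary search.

To compute a row norm of $X$, group the columns in pairs according to their parent interval (the case $p=0$ is immediate). Parent intervals containing a breakpoint of that coordinate are handled one at a time. Within a polynomial piece, the entries are, up to sign, a polynomial of degree less than $k$ in the index of the parent interval. Their squares can therefore be summed in closed form. All row norms are thus found in time nearly linear in the number of pieces.

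Finally, $H\hat X$ and $H\hat Y$ have $O(sr2^p)=O(sM)=O(g_k)$ non-zero entries. The three traces therefore cost $\tilde O(g_k)$. ∎

*Proof of Theorem 5.* Take $\eta^2=\eta_0^2/(C\log(\tau/\eta_0))$ for a large constant $C$. By Lemmas 5 and 6, the total root mean square error is at most $\epsilon/10$. By Lemma 1(b), the expected time is $\tilde O(W(\eta_0))$. Abort long runs and amplify as in the proof of Theorem 4. ∎

## 6 Lower bounds for row-searchable Hermitian matrices

We prove the lower bounds in a generous model. The algorithm is told $\psi$, $\phi$ and the modulus of every entry of $H$. It then reads at most $Q$ entries, adaptively, with unlimited computation.

Row-searchability and all length-squared sampling are free in this model, and a row query costs $O(s)$ reads. Since reading $\psi$ takes time $q$, we state the bounds for $q+Q$.

**Theorem 6 (Optimality).** *There are constants $c,C>0$ such that the following holds for all $s\ge3$, $q\ge1$ and $\tau\ge4$.*

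*(a) Let $\epsilon\le1/4$. Suppose that, on all inputs satisfying assumptions 1–3, an algorithm outputs a vector within $\epsilon$ of $e^{iHt}\psi$ with probability at least $2/3$. Then $q+Q=\tilde\Omega(W(\epsilon))$. The output may be any description that determines the vector without further queries.*

*(b) Let $\epsilon\le c/(\tau\log^{24}\tau)$ and $s\le\tau/\epsilon$. Suppose that an algorithm estimates $\langle\phi,e^{iHt}\psi\rangle$ to error $\epsilon$, with probability at least $2/3$, on all such inputs with $t\|H\|\le C\log^2(\tau/\epsilon)$. Then $q+Q=\tilde\Omega(W(\sqrt{\epsilon\tau}))$.*

The hard instances have zero diagonal and dimension $O(W)$, and can be padded with zeros. When $q=1$, both $\psi$ and $\phi$ are basis vectors.

The instances are built from layered forests. Layer $j$ has $n_j$ vertices. Each vertex of layer $j-1$ has $b_j\le b$ children, joined to it by edges of weight $c_j/\sqrt{b_j}$. Let $J$ be the weighted adjacency matrix, and let $\chi_j$ be the uniform unit vector on layer $j$. The span of the $\chi_j$ is invariant, and $J$ acts on it as a chain with couplings $c_j$. All degrees are at most $s$, and

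$$\|J\|_F^2=2\sum_jn_{j-1}c_j^2,\qquad\|J\|\le2\max_jc_j.\tag{11}$$

Our forests have a *head*, with layers $-d,\dots,0$, and a *tail*, with layers $1,\dots,r$. The initial state is $\psi=\chi_{-d}$. The $j$-th step of the head has coupling $\omega\sqrt{j(d+1-j)}$. This chain is the restriction of $\omega$ times a sum of $d$ single-qubit Pauli $X$ operators to the symmetric subspace. Hence the head $J_0$ alone satisfies [CDEL04]

$$\langle\chi_0,e^{iuJ_0}\psi\rangle=(i\sin\omega u)^d.\tag{12}$$

Lemma 7 estimates the amplitude that reaches the leaves, and Lemma 8 chooses the parameters. Write

$$\alpha(u)=\langle\chi_r,e^{iuJ}\psi\rangle,\qquad P_r=c_1\cdots c_r,\qquad A(u)=\frac{P_ru^r}{r!},$$

$$\mathcal I=\int_0^1\alpha(u)\alpha(1-u)\,du,\qquad K=\int_0^1A(u)A(1-u)\,du=\frac{P_r^2}{(2r+1)!}.$$

**Lemma 7.** *Let $d$ be even, $\ell\ge d+1$ and $\omega=8\pi\max(r,1)$. Suppose that $c_1,\dots,c_r\le\beta\le10^{-5}\ell^{-2}$. Then $|\alpha(u)|\le2A(u)$ on $[0,1]$, and $|\mathcal I|\ge K/(1000\ell^2)$. If $r\ge1$, then also $|\alpha(1)|\ge P_r/(32\ell\,r!)$.*

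*Proof.* For even $d$, the mean of $\sin^d$ over a period is $2^{-d}\binom d{d/2}\ge1/(d+1)$. If $r=0$, then $A=K=1$, and (12) gives $|\mathcal I|\ge1/(2d+1)$.

For $r\ge1$, expand $e^{iuJ}$ in a Dyson series in $J-J_0$. The compression of $e^{ivJ_0}$ to the span of $\chi_0,\dots,\chi_r$ is diagonal. Its entry at $\chi_0$ has modulus at most $1$, and its other entries equal $1$. So each term of the series is a sum over walks from $0$ to $r$ on $\{0,\dots,r\}$.

By (12), the direct walk contributes $i^{d+r}A(u)\varphi(u)$, where

$$\varphi(u)=\frac r{u^r}\int_0^u(u-v)^{r-1}\sin^d(\omega v)\,dv\in[0,1].$$

For $u\ge1/4$, restrict the integral to $v\le\pi/\omega=1/(8r)$. There $(1-v/u)^{r-1}\ge1/2$, which gives $\varphi(u)\ge1/(16\ell)$.

There are at most $\binom{r+2h}h$ walks of length $r+2h$. Each contributes at most $P_r\beta^{2h}u^{r+2h}/(r+2h)!$ in modulus. The total over $h\ge1$ is at most $A(u)(e^{\beta^2/2}-1)\le\beta^2A(u)$. Thus

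$$|\alpha(u)-i^{d+r}A(u)\varphi(u)|\le\beta^2A(u),$$

which proves both claims about $\alpha$. The interval $[1/4,3/4]$ carries at least half of the integral $K$. Hence $|\mathcal I|\ge K/(512\ell^2)-3\beta^2K\ge K/(1000\ell^2)$. ∎

For $\eta\in(0,1]$, set

$$\ell=\log_2(8s\tau^2/\eta^2),\qquad\Lambda=10^{11}\ell^4,\qquad\beta=2/\sqrt\Lambda,\qquad L=W(\eta)/\Lambda^{11}.$$

If $L\le q$, then $q+Q=\tilde\Omega(W(\eta))$ holds trivially, so we assume $L>q$ from now on. Then $W(\eta)\le q+g_1<L+g_1$, which gives

$$2L\le W(\eta)\le2g_1(\eta)\le2^{\ell-2}.\tag{13}$$

**Lemma 8.** *Suppose that $L>q$ and $\eta\le\Lambda^{-3}$. There is a forest with a head of even depth $d\le\ell-1$, a tail of length $k$ with $1\le k\le\ell$, and tail couplings $c_j=\tau/(\Lambda\sqrt{n_{j-1}})\le\beta$, such that $\psi$ is $q$-sparse and*

$$n_k\ge L/4,\qquad n_{k-1}\le2^\ell,\qquad P_k\ge\Lambda^k\eta.$$

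*For every $\omega\le8\pi k$ it satisfies $\|J\|_F^2\le\tau^2/2$.*

*Proof.* Let $\nu=\max(1,\tau^2/\Lambda)$ and $q'=\max(q,\nu)$. Let $k$ be the least positive integer with $L\le q'b^k$. Then $qb^{k-1}<L$, and so $k\le\ell$ by (13).

Let $n_0$ be the largest power of $4$ not exceeding $\max(\nu,L/b^k)$, so that $n_0\le q'$. If $n_0\le q$, take $d=0$ and use $n_0$ roots. Otherwise $n_0\le\tau^2/\Lambda$, and we take as head a single binary tree of depth $d=\log_2n_0$.

In the tail, take $b_1=\min\big(b,\lceil L/(n_0b^{k-1})\rceil\big)$ and $b_j=b$ for $j\ge2$. Then $n_k\ge\min(n_0b^k,L)\ge L/4$. Since $n_0\ge\tau^2/(4\Lambda)$, every tail coupling is at most $\beta$.

By (11), the head contributes at most $2\omega^2d^2\tau^2/\Lambda$ to $\|J\|_F^2$, and the tail contributes $2k\tau^2/\Lambda^2$. The sum is less than $\tau^2/2$.

It remains to bound the layer sizes from above. We have $n_0\le\max(\tau^2,L/b^k)$. If $k\ge2$, then $n_0\le q'<L/b^{k-1}$, and hence $n_{j-1}\le2L/b^{k-j+1}$ for $2\le j\le k$. These bounds give $n_{k-1}\le2^\ell$ and

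$$P_k^2\ge(2\Lambda^2)^{-k}\min(p_{k-1},p_k),\qquad\text{where }p_r=\prod_{j=1}^r\frac{\tau^2b^j}L.$$

For $1\le r\le k$ we have $qb^{r-1}<L$. By (2), $g_r\ge W(\eta)-L\ge\Lambda^{10}L$, and therefore $p_r=\eta^2(g_r/L)^r\ge\eta^2\Lambda^{10r}$. Also $p_0=1\ge\eta^2\Lambda^6$. In all cases $\min(p_{k-1},p_k)\ge\eta^2\Lambda^{5k}$, so $P_k^2\ge\eta^2\Lambda^{2k}$. ∎

*Proof of Theorem 6(a).* Take $\eta=\epsilon$. We first find an admissible forest with $R=\tilde\Omega(W(\epsilon))$ leaves whose leaf amplitude satisfies $|\alpha(1)|\ge4\epsilon$.

If $\epsilon\le\Lambda^{-3}$, use the forest of Lemma 8 with $\omega=8\pi k$. Lemma 7 gives $|\alpha(1)|\ge\Lambda^k\epsilon/(32\ell\,k!)\ge4\epsilon$.

If $\epsilon>\Lambda^{-3}$, then $W(\epsilon)\le2b\tau^2\Lambda^6$ by (13). Let $d\ge1$ be maximal with $\pi^2d^22^{d-1}\le\tau^2$. Use a head of depth $d$ with one root, branching factors $2,\dots,2,b$ and $\omega=\pi/2$, and no tail. By (11) and (12), $\|J\|_F\le\tau$ and $|\alpha(1)|=1$. There are $2^{d-1}b\ge b\tau^2/(20\ell^2)$ leaves.

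In either case, obtain $H$ by multiplying each leaf edge by an independent random sign. This conjugates $J$ by a diagonal sign matrix that fixes $\psi$. So each leaf has amplitude $\alpha(1)/\sqrt R$ multiplied by its sign.

Given a vector within $\epsilon\le|\alpha(1)|/4$ of the true state, rounding recovers all but at most $R/16$ of the signs. If $Q\le R/2$, at least $R/2$ signs are unread and independent of the output. With probability at least $1/2$, at least half of these are guessed wrongly. This contradicts success probability $2/3$, so $Q>R/2$. ∎

*Proof of Theorem 6(b).* Take $\eta^2=\epsilon\tau$. The hypothesis $s\le\tau/\epsilon$ gives $\ell=O(\log(\tau/\eta))$, so $\eta\le\Lambda^{-3}$ if $c$ is small enough. It also gives $g_j(\eta)\ge b^2$ for every $j$, so $W(\eta)\ge b^2$.

*The instance.* Take two copies of the forest of Lemma 8, cut off at layer $r=k-1$, with $\omega$ as in Lemma 7. Let $\psi$ and $\phi$ be their initial states. Each copy has $R=n_{k-1}\ge L/(4b)$ leaves.

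Join the two sets of leaves by a fixed $\Delta$-regular bipartite graph, where $\Delta=\min(b,R)$. Since $W(\eta)\ge b^2$, its number of edges satisfies

$$R\Delta\ge\min\big(L/4,\ L^2/(16b^2)\big)=\tilde\Omega(W(\eta)).$$

For an edge $e=(a,a')$ with $a$ in the first copy, set $V_{a'a}=\overline{V_{aa'}}=\gamma e^{i\theta_e}$. Here $\gamma=c_k/\sqrt\Delta$, and the phases $\theta_e$ are independent and uniform. Let $H$ be the sum of $V$ and the two forests. The matrix $V$ has the same Frobenius norm as the step that was cut off, so $\|H\|_F\le\tau$.

We use the following bound [Tro12, Theorem 4.1]. For fixed $D\times D$ Hermitian matrices $B_e$ and independent random signs,

$$\Pr\Big(\Big\|\sum_e\pm B_e\Big\|\ge1\Big)\le2D\exp\Big(-\frac1{2\|\sum_eB_e^2\|}\Big).$$

Conditioning on the factors $e^{i\theta_e}$ up to sign, we get $\Pr(\|V\|\ge1)\le4Re^{-1/(2c_k^2)}\le\epsilon^2$. Outside this event, (11) gives $\|H\|=O(\ell^2)$, so the promise holds.

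Repeat the algorithm $O(\log(1/\epsilon))$ times, take medians of the real and imaginary parts, and project onto the unit disc. The result $\hat f$ estimates $f=\langle\phi,e^{iH}\psi\rangle$ with $\mathbb E|\hat f-f|^2\le10\epsilon^2$. It suffices to show that this is impossible if at most $R\Delta/2$ phases are read in total.

*The influence of one edge.* Let $x(u)=e^{iHu}\psi$ and $w(u)=e^{-iH(1-u)}\phi$. By Duhamel's formula,

$$D_e:=-e^{-i\theta_e}\frac{\partial f}{\partial\theta_e}=\gamma\int_0^1\big(\overline{w_{a'}}\,x_a-e^{-2i\theta_e}\,\overline{w_a}\,x_{a'}\big)\,du.$$

Let $x^0$ and $w^0$ be the trajectories for $V=0$. Substituting them for $x$ and $w$ turns the right side into $\gamma\mathcal I/R$.

Let $\chi$ and $\chi'$ be the uniform unit vectors on the two sets of leaves. Duhamel's formula and Lemma 7 give

$$\|x(u)-x^0(u)\|\le2A(u)\|V\chi\|,\qquad\|w(u)-w^0(u)\|\le2A(1-u)\|V\chi'\|.$$

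Moreover, $\mathbb E\|V\chi\|^2=\mathbb E\|V\chi'\|^2=c_k^2\le\beta^2$. The adjacency matrix of the bipartite graph has norm $\Delta$, so

$$\begin{aligned}\mathbb E\sum_e\Big|D_e-\frac{\gamma\mathcal I}R\Big|&\le\gamma\Delta\,\mathbb E\int_0^1\Big(\|w-w^0\|\,|\alpha(u)|+|\alpha(1-u)|\,\|x-x^0\|+\|w-w^0\|\,\|x-x^0\|\Big)du\\&\le12\beta\gamma\Delta K\le\frac{\gamma\Delta|\mathcal I|}4.\end{aligned}\tag{14}$$

*The unread edges.* Let $U$ be the set of unread edges of the bipartite graph, so that $|U|\ge R\Delta/2$. Put $Z=\sum_{e\in U}e^{-i\theta_e}$. Given the algorithm's transcript, the phases in $U$ are independent and uniform. Hence $\mathbb E[\hat fZ]=0$ and $\mathbb E|Z|^2\le R\Delta$.

Integration by parts in each unread phase gives $\mathbb E[fZ]=i\,\mathbb E\sum_{e\in U}D_e$. By (14), this has modulus at least $\gamma\Delta|\mathcal I|/4$. Cauchy–Schwarz and the identity $R^{-1/2}=\Lambda c_k/\tau$ now give

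$$\sqrt{\mathbb E|f-\hat f|^2}\ \ge\ \frac{c_k|\mathcal I|}{4\sqrt R}\ \ge\ \frac{\Lambda P_k^2}{4000\,\ell^2\,\tau\,(2k-1)!}\ \ge\ \frac{\Lambda}{4000\,\ell^2}\cdot\frac{\eta^2}\tau\ >\ 4\epsilon.$$

This contradicts $\mathbb E|\hat f-f|^2\le10\epsilon^2$. ∎

Theorems 4 and 6(a) together give Theorem 1, and Theorems 5 and 6(b) give Theorem 2. Corollary 3 follows from Theorem 1 and (3).

## 7 Application to density matrix simulation

In sample-based Hamiltonian simulation [LMR14], the Hamiltonian is a density matrix $\rho$. For row-computable and row-searchable $\rho$, the classical running time stated in [RWC+20] is $O(st^2\epsilon^{-2}\log^2(1/\delta))$. Our algorithms do not need row-searchability, and their dependence on $1/\epsilon$ is subpolynomial.

**Theorem 7 (Density matrix simulation from row queries).** *Let $\rho$ be a row-computable density matrix, let $\psi$ be a $q$-sparse unit vector, and let $t\ge1$. With probability at least $1-\delta$, the state $e^{i\rho t}\psi$ can be computed to error $\epsilon$ in time*

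$$\tilde O\Big(\min\Big\{q+\frac{st^2}{\epsilon^2},\ (q+st^2)\,e^{2\sqrt{\ln s\,\ln(1/\epsilon)}}\Big\}\Big).$$

*For a single amplitude, the same bound holds with $\epsilon$ replaced by $\sqrt\epsilon$. In particular, time $\tilde O(q+st^2/\epsilon)$ suffices.*

*Proof.* We have $\|\rho\|_F^2=\mathrm{Tr}\,\rho^2\le1$. Apply Theorems 4 and 5 with $\tau=\lambda=4t$, and bound $W$ using (3) and the case $k=1$ of (2). ∎

## References

[Bré81] P. Brémaud. *Point Processes and Queues: Martingale Dynamics.* Springer, 1981.

[BT24] A. Bakshi and E. Tang. An improved classical singular value transformation for quantum machine learning. SODA 2024. arXiv:2303.01492.

[BTA09] G. Booth, A. Thom and A. Alavi. Fermion Monte Carlo without fixed nodes. *J. Chem. Phys.* 131, 054106, 2009.

[CCD+03] A. Childs, R. Cleve, E. Deotto, E. Farhi, S. Gutmann and D. Spielman. Exponential algorithmic speedup by a quantum walk. STOC 2003.

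[CDEL04] M. Christandl, N. Datta, A. Ekert and A. Landahl. Perfect state transfer in quantum spin networks. *Phys. Rev. Lett.* 92, 187902, 2004.

[CGL+22] N.-H. Chia, A. Gilyén, T. Li, H.-H. Lin, E. Tang and C. Wang. Sampling-based sublinear low-rank matrix arithmetic framework for dequantizing quantum machine learning. *J. ACM* 69, 2022. arXiv:1910.06151.

[CHKO26] S. Chakrabarti, D. Herman, J. L. Kim and G. Ozgul. The quartic gap between quantum and dequantized algorithms for linear algebra is tight. arXiv:2610.42069, 2026.

[EHJK21] W. E, M. Hutzenthaler, A. Jentzen and T. Kruse. Multilevel Picard iterations for solving smooth semilinear parabolic heat equations. *Partial Differ. Equ. Appl.* 2, 2021.

[FKV04] A. Frieze, R. Kannan and S. Vempala. Fast Monte-Carlo algorithms for finding low-rank approximations. *J. ACM* 51, 2004.

[GL22] S. Gharibian and F. Le Gall. Dequantizing the quantum singular value transformation: hardness and applications to quantum chemistry and the quantum PCP conjecture. STOC 2022.

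[GST22] A. Gilyén, Z. Song and E. Tang. An improved quantum-inspired algorithm for linear regression. *Quantum* 6, 754, 2022.

[Hal62] J. Halton. Sequential Monte Carlo. *Proc. Cambridge Philos. Soc.* 58, 1962.

[LMR14] S. Lloyd, M. Mohseni and P. Rebentrost. Quantum principal component analysis. *Nature Physics* 10, 2014.

[LW17] L.-H. Lim and J. Weare. Fast randomized iteration: diffusion Monte Carlo through the lens of numerical linear algebra. *SIAM Review* 59, 2017.

[MS24] A. Montanaro and C. Shao. Quantum and classical query complexities of functions of matrices. STOC 2024. arXiv:2311.06999.

[PG00] N. Pierce and M. Giles. Adjoint recovery of superconvergent functionals from PDE approximations. *SIAM Review* 42, 2000.

[RWC+20] A. Rudi, L. Wossnig, C. Ciliberto, A. Rocchetto, M. Pontil and S. Severini. Approximating Hamiltonian dynamics with the Nyström method. *Quantum* 4, 234, 2020. arXiv:1804.02484.

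[SM22] C. Shao and A. Montanaro. Faster quantum-inspired algorithms for solving linear systems. *ACM Trans. Quantum Comput.* 3, 2022.

[Tan19] E. Tang. A quantum-inspired classical algorithm for recommendation systems. STOC 2019.

[Tro12] J. Tropp. User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.* 12, 2012.

[WW23] J. Weare and R. Webber. Randomly sparsified Richardson iteration: a dimension-independent sparse linear solver. arXiv:2309.17270, 2023.
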